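\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\IS}{\operatorname{IS}}
\newcommand{\tE}{\widetilde E}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title{Contracting complexes of incompressible Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
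We prove that the incompressible Seifert surfaces of any non-split link form a contractible complex, and that the fixed set of any group of mapping classes is contractible or empty.
\end{abstract}

\section{Introduction}

The minimal genus Seifert surfaces of a knot, taken up to isotopy, are the vertices of a complex whose simplices record disjointness.
This complex is connected \cite{scharlemannthompson,kakimizu}, simply connected \cite{schultens}, and in fact contractible \cite{ps}.
A knot may have many more incompressible Seifert surfaces, even of unbounded genus \cite{lyon}.
Kakimizu \cite{kakimizu} proved that the complex which they span is connected, and asked whether it is contractible.

We answer Kakimizu's question affirmatively, for links as well as knots.
We also prove the equivariant statement which Przytycki--Schultens left open alongside it \cite[\S 1, Remaining questions]{ps}.

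Let $L\subseteq S^3$ be a non-split oriented link with exterior $E$, and let $\alpha\in H^1(E;\ZZ)$ be the class taking the value $1$ on every meridian.
Seifert surfaces are regarded as lying in $E$; they may be disconnected, but have no closed components.
There are two complexes in the literature whose vertices are the isotopy classes of incompressible Seifert surfaces.
Both are flag complexes.
In Kakimizu's complex $\IS(L)$, two vertices are adjacent iff they have disjoint representatives.
In the subcomplex $\IS(E)$, defined following \cite{ps}, two vertices are adjacent iff they have representatives $S$ and $R$ such that, in the infinite cyclic cover, a lift of $E\setminus R$ meets exactly two lifts of $E\setminus S$.
The two complexes coincide when $L$ is a knot.

For $\ell\leq\infty$, write $\IS_\ell(L)$ and $\IS_\ell(E)$ for the full subcomplexes spanned by the surfaces with $-\chi\leq\ell$.
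The group $\Gamma$ of mapping classes of $E$ preserving $\alpha$ acts on all of these complexes.

\begin{theorem}\label{main}
For every non-split oriented link $L$ and every $\ell\leq\infty$, the complexes $\IS_\ell(L)$ and $\IS_\ell(E)$ are contractible whenever they are non-empty.
More generally, the fixed set of a subgroup $G\leq\Gamma$ in either complex is contractible if $G$ has a finite orbit of vertices in that complex, and is empty otherwise.
\end{theorem}

\begin{remark}
Kakimizu's question is the case $\ell=\infty$.
When $\ell$ is as small as possible, we obtain the two complexes of minimal genus surfaces.
For the second of these, the contractibility of the complex and of its non-empty fixed sets, and the existence of fixed points for finite groups, are the main results of \cite{ps}.
The contractibility of the first is Kakimizu's conjecture in its original form \cite[Conjecture 0.2]{sakuma}, which is a different statement for links with disconnected Seifert surfaces.
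We know of no earlier proof of the cases not covered by \cite{ps}.
\end{remark}

The contraction we construct is efficient enough to control areas.

\begin{corollary}\label{isoperimetric}
If $L$ has $b$ components, then every edge loop of length $n$ in $\IS(L)$ bounds a simplicial disk with at most $10b^2n^2$ triangles.
\end{corollary}

Let us describe the proof, beginning with what happens in minimal genus.
A lift of a Seifert surface cuts the infinite cyclic cover into two halves.
Kakimizu moves one surface towards another by intersecting the corresponding halves.
If both surfaces have minimal genus, then so does the result, and Przytycki--Schultens contract the complex by showing that this operation is well defined on isotopy classes.
If the surfaces are merely incompressible, then the result must be compressed, and this involves choices.
That is the obstacle identified in \cite{ps}.

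We remove it using Pardon's lattice of incompressible surfaces, introduced in \cite[\S 2]{pardonhs} and used in \cite{pardonsmoothing} to smooth finite group actions.
Codimension zero submanifolds with incompressible frontier are ordered by inclusion up to isotopy, and compressing a suitable intersection produces a greatest lower bound.
A greatest lower bound depends on no choices, is monotone in its arguments, and commutes with symmetries.

The argument has three steps.
The first (\S\ref{seclattices}) is pure order theory.
A lattice with a suitable automorphism determines a contractible complex, and fixed points are found as in \cite{pardonsmoothing}, by forming least upper bounds along an orbit.

The second step (\S\ref{secsurfaces}) is to show that the surfaces in the cyclic cover which descend to embedded surfaces in $E$ form such a lattice, on which $-\chi$ is submodular.
Here we must allow closed components.
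For a link, these cannot be discarded at once: a closed component may separate the components of $L$, and deleting it need not respect the order.

The third step (\S\ref{secproof}) deals with this problem.
Deleting closed components maps the complex of the lattice to $\IS(L)$, so the inclusion $\IS(E)\subseteq\IS(L)$ is null-homotopic.
A second family of lattices, obtained by recombining the components of disjoint surfaces, shows that this inclusion is also a homotopy equivalence.

\begin{convention}
We work in the smooth category, rounding corners when necessary.
Surfaces are properly embedded and two-sided.
A surface is incompressible iff its components are $\pi_1$-injective and are not spheres.
Our results are trivial for the unknot, which we exclude; thus $E$ is irreducible and has incompressible boundary.
\end{convention}

\section{Periodic lattices}\label{seclattices}

The complexes in this section are of the kind attached to Artin groups by Bestvina \cite{bestvina} and to Garside groups by Charney--Meier--Whittlesey \cite{cmw}; see also Haettel \cite{haettel}.
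We need versions with a complexity bound and a group action, so we give complete proofs.

\subsection{The complex of a periodic lattice}

\begin{definition}
A \emph{periodic lattice} is a non-empty lattice $\sP$ with an automorphism $\tau$ such that $x<\tau x$ for all $x$, and such that for all $x,y$ we have $x\leq\tau^ny$ for some $n$.
A \emph{complexity} on $\sP$ is a $\tau$-invariant function $c:\sP\to\ZZ_{\geq 0}$ satisfying
\begin{equation}\label{submodular}
c(x\vee y)+c(x\wedge y)\leq c(x)+c(y).
\end{equation}
\end{definition}

Let $K(\sP)$ be the simplicial complex with vertex set $\sP/\tau$ whose simplices are the images of the chains
\begin{equation}\label{chain}
x_0<x_1<\cdots<x_k<\tau x_0.
\end{equation}
A sequence satisfying \eqref{chain} with weak inequalities also spans a simplex, possibly of smaller dimension.
Let $K_\ell(\sP)$ be the full subcomplex on the vertices with $c\leq\ell$.

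\begin{lemma}\label{flag}
$K(\sP)$ is a flag complex.
\end{lemma}

\begin{proof}
Given pairwise adjacent vertices, lift one of them to $x\in\sP$ and lift the others to elements strictly between $x$ and $\tau x$.
We must show that any two such lifts $y,z$ are comparable.
We have $y<\tau^kz<\tau y$ for some $k$.
If $k\leq-1$, then $y<\tau^{-1}z<x$, and if $k\geq 2$, then $z<\tau^{-1}y<x$.
Both are impossible.
So either $k=0$ and $y<z$, or $k=1$ and $z<y$.
\end{proof}

By a \emph{step function} we mean a non-decreasing right continuous map $f:\RR\to\sP$ which satisfies $f(t+1)=\tau f(t)$ and takes finitely many values on $[0,1]$.
Its values project to a simplex of $K(\sP)$, and the lengths of its steps are barycentric coordinates in that simplex.
In this way the points of $K(\sP)$ are identified with step functions modulo translation of $\RR$.

\begin{lemma}\label{translation}
Let $g$ be an automorphism of $\sP$, and let $f$ and $f'$ be step functions.
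If $gf(t)=f(t+a)$ and $gf'(t)=f'(t+a')$ for all $t$, then $a=a'$.
\end{lemma}

\begin{proof}
Choose $N$ with $f(t-N)\leq f'(t)\leq f(t+N)$ for all $t$.
Applying $g^k$ to the first inequality and then using the second gives $f(ka-N)\leq f'(ka')\leq f(ka'+N)$.
Since $f(t+1)>f(t)$, it follows that $k(a-a')<2N+1$ for every $k\in\ZZ$.
\end{proof}

\subsection{Contractibility}

\begin{proposition}\label{contractible}
$K_\ell(\sP)$ is contractible whenever it is non-empty.
\end{proposition}

\begin{proof}
Fix $o\in\sP$ minimizing $c$ (if $\ell=\infty$, any $o$ will do).
For $x\in\sP$, let $n(x)$ be the least integer $n$ with $x\leq\tau^no$.
The function $n$ is monotone, and $n(\tau x)=n(x)+1$.
Represent each vertex by its unique lift with $n=0$.
If a chain \eqref{chain} is extended periodically in both directions, then $n$ vanishes on exactly $k+1$ consecutive terms.
Hence the chosen lifts of the vertices of any simplex again form a chain \eqref{chain}.
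This orders the vertices of every simplex, compatibly with passing to faces.

For $r\geq 0$ and a chosen lift $x$, put
\begin{equation}\label{projection}
p_r(x):=x\wedge\tau^{-r}o.
\end{equation}
By \eqref{submodular} and the minimality of $c(o)$, we have $c(p_r(x))\leq c(x)$.
For a chain \eqref{chain} of chosen lifts and $0\leq i\leq k$, we have
\begin{equation}
p_{r+1}(x_0)\leq\cdots\leq p_{r+1}(x_i)\leq p_r(x_i)\leq\cdots\leq p_r(x_k)\leq\tau p_{r+1}(x_0),
\end{equation}
where the last inequality holds because $\tau p_{r+1}(x_0)=\tau x_0\wedge\tau^{-r}o$.
Thus each $p_r$ defines a simplicial self-map of $K_\ell(\sP)$, and the usual triangulation of a prism gives a homotopy from $p_r$ to $p_{r+1}$.
The map $p_0$ is the identity, and on any finite subcomplex $p_r$ is constant for large $r$.
So all homotopy groups of $K_\ell(\sP)$ vanish.
\end{proof}

\subsection{Fixed points}

\begin{proposition}\label{fixed}
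Let $\tG$ be a group of automorphisms of $\sP$ which preserves $c$ and contains $\tau$ as a central element.
The fixed set $K_\ell(\sP)^{\tG}$ is contractible if $\tG$ has a finite orbit of vertices in $K_\ell(\sP)$, and is empty otherwise.
\end{proposition}

\begin{proof}
We first show that the fixed set is contractible if it is non-empty.
A step function $f$ representing a fixed point determines a homomorphism $\rho:\tG\to\RR$ by
\begin{equation}\label{fixedequation}
gf(t)=f(t+\rho(g)).
\end{equation}
By Lemma \ref{translation}, $\rho$ does not depend on the fixed point.
Its image contains $\rho(\tau)=1$ and preserves the discrete set of jumps of $f$, so it equals $\frac 1m\ZZ$ for some $m\geq 1$.
Choose $\theta\in\tG$ with $\rho(\theta)=\frac 1m$, and set
\begin{equation}
\sQ:=\{x\in\sP\,|\,x\text{ is fixed by }\ker\rho\text{ and }x\leq\theta x\}.
\end{equation}
This is a $\theta$-invariant sublattice containing the values of $f$.
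On it we have $\theta^m=\tau$, so $(\sQ,\theta)$ is a periodic lattice, with complexity $c$.
A step function satisfies \eqref{fixedequation} iff it takes values in $\sQ$ and satisfies $f(t+\frac 1m)=\theta f(t)$.
Rescaling $t$ therefore identifies the fixed set with $K_\ell(\sQ)$, by a bijection which is affine on simplices.
Now apply Proposition \ref{contractible}.

A fixed point lies in the interior of an invariant simplex, so it gives a finite orbit of vertices.
Conversely, let $\Omega\subseteq\sP$ be the preimage of a finite orbit of vertices of $K_\ell(\sP)$, and let $N\trianglelefteq\tG$ be its pointwise stabilizer.
An element which acts trivially on $\Omega/\tau$ acts on all of $\Omega$ by a single power of $\tau$; this is Lemma \ref{translation} for the step functions $t\mapsto\tau^{\lfloor t\rfloor}x$.
Hence $\tau$ generates a central infinite cyclic subgroup of finite index in $\tG/N$.
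The transfer gives a homomorphism $\rho:\tG/N\to\RR$ with discrete image, finite kernel, and $\rho(\tau)=1$.

Let $y$ minimize $c$ on the sublattice $\sP^N\supseteq\Omega$, so that $c(y)\leq\ell$, and define
\begin{equation}
f(t):=\bigvee_{\substack{g\in\tG/N\\\rho(g)\leq t}}gy.
\end{equation}
Since $\tau^{-1}z<z$ for every $z$, only the finitely many terms with $\rho(g)>t-1$ matter, and so this join exists.
By \eqref{submodular}, a join of minimizers in $\sP^N$ is again a minimizer.
Thus $f$ is a step function with $c(f(t))\leq\ell$, and it satisfies \eqref{fixedequation} by construction.
\end{proof}

\section{A lattice of spanning surfaces}\label{secsurfaces}

This section adapts the lattice of \cite[\S 3]{pardonsmoothing} to the cyclic cover.
The additional point is that joins and meets can be computed by operations on surfaces in $E$ itself.

\subsection{Spanning surfaces and cuts}

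Let $\tE\to E$ be the infinite cyclic cover determined by $\alpha$, with generating deck transformation $\tau$.
It is irreducible, and its boundary is incompressible and consists of one cylinder for each component of $L$.
We write $\widetilde S$ for the full preimage of $S\subseteq E$.

A \emph{spanning surface} is a compact cooriented surface $S\subseteq E$ which meets each boundary torus in a single curve, crossed once positively by the meridian.
Closed components are allowed.
Every spanning surface is dual to $\alpha$, and the Seifert surfaces are the spanning surfaces without closed components.
The components of $S$ and of $E\setminus S$ lift homeomorphically to $\tE$, since their loops can be pushed off $S$.
No component of $S$ is a disk or a boundary parallel annulus.
As $\partial E$ consists of tori, an incompressible spanning surface is therefore also boundary incompressible, and so are its lifts.

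A \emph{height function} for $S$ is a locally constant function $u:\tE\setminus\widetilde S\to\ZZ$ which increases by $1$ on crossing $\widetilde S$ positively.
It is unique up to an additive constant, and satisfies $u\circ\tau=u+1$.
The closure $A$ of $\{u\leq 0\}$ is called a \emph{cut} of $S$.
The other cuts of $S$ are the translates $\tau^jA$, and $A\subseteq\tau A$.
We write $\partial A$ for the frontier of $A$ in $\tE$; it projects diffeomorphically onto $S$.

Consider the following operations on a spanning surface $S$:
\begin{itemize}
\item Compression along a disk whose boundary is essential in $S$.
\item Deletion of a sphere bounding a ball whose interior misses $S$.
\item Deletion of two closed components which cobound a product whose interior misses $S$, and whose coorientations both point into it or both point out of it.
\end{itemize}
We call $S$ \emph{reduced} iff none of these applies.
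A reduced surface is incompressible, and an incompressible Seifert surface is reduced.
None of the operations increases
\begin{equation}
c(S):=\sum_{F\in\pi_0(S)}\max(0,-\chi(F)),
\end{equation}
and $c(S)=-\chi(S)$ when $S$ is reduced.
Each operation changes a height function by $\pm 1$ on the lifts of a handle, a ball, or a product.
It thus acts on a cut by one of the compressions of \cite[\S 3.2]{pardonsmoothing}.

\begin{lemma}\label{noparallel}
If $A$ is a cut of a reduced surface $S$, then no two components of $\partial A$ are parallel, and none bounds a twisted $I$-bundle.
\end{lemma}

\begin{proof}
Such components would be closed, since $\partial A$ has only one curve on each boundary cylinder.
In the case of a product, we may assume it contains no further component of $\partial A$, so its two ends are oppositely cooriented.
In either case, the components of $\widetilde S$ inside the region are parallel to its boundary.
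Some component of $\tE\setminus\widetilde S$ is therefore a twisted $I$-bundle over a closed surface, or a product with oppositely cooriented ends.
This component embeds in $E$.
The first alternative cannot occur in $S^3$, and the second contradicts $S$ being reduced.
\end{proof}

Isotopies of cuts will always be compactly supported isotopies of $\tE$.
A \emph{reduced cut} is anything isotopic to a cut of a reduced surface.
Let $\sP$ be the set of isotopy classes of reduced cuts, and write $A\leq B$ iff $A$ is isotopic into $B$.
The function $c=-\chi(\partial A)$ is well defined on $\sP$.
Isotoping a surface in $E$ changes its cuts by isotopies.

\begin{lemma}[{Pardon \cite[Lemma 3.3]{pardonsmoothing}}]\label{compression}
Any sequence of the operations above terminates, taking a cut $A$ to a reduced cut $\bar A$.
If $C$ is a reduced cut and $A\subseteq C$, then $\bar A\leq C$.
If instead $C\subseteq A$, then $C\leq\bar A$.
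\qed
\end{lemma}

The last assertion is the preceding one for complements.
In \cite{pardonsmoothing} the boundary curves are held fixed.
This makes no difference here, since they can be slid along the boundary cylinders within a collar.

\subsection{Product regions}

In this subsection, every surface is a disjoint union of components of reduced spanning surfaces in $E$, or of their lifts to $\tE$.

Let $F$ and $F'$ be transverse surfaces with disjoint boundaries.
A \emph{product} between them is a submanifold with corners $W$ of the following form.
It is obtained from $Q\times[0,1]$, for a compact connected surface $Q$, by collapsing the intervals over a union $\delta$ of components of $\partial Q$.
Its faces $Q\times\{0\}$ and $Q\times\{1\}$ lie in $F$ and $F'$ respectively, it occupies one quadrant along $\delta$, and the annuli $(\partial Q\setminus\delta)\times[0,1]$ lie in the boundary of the ambient manifold.
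We call $W$ \emph{pinched} iff $\delta\neq\varnothing$, and \emph{empty} iff its interior misses $F\cup F'$.
We call the pair $F,F'$ \emph{tight} iff there is no empty pinched product between them.

Pushing one surface across an empty pinched product reduces the number of intersection circles.
Hence any two reduced surfaces in $E$ can be isotoped to be tight.

\begin{lemma}\label{smaller}
Let $W$ be a pinched product between $F$ and $F'$.
Suppose a surface $F''$ meets the interior of $W$, does not cross the face in $F$, and crosses the face in $F'$ only in essential circles.
Then $W$ contains a smaller pinched product between $F''$ and $F'$.
\end{lemma}

\begin{proof}
Consider a component of $F''\cap W$ meeting the interior of $W$.
It is incompressible, and its boundary lies in the union of the face in $F'$ with the boundary annuli of $W$.
By Waldhausen \cite[Proposition 3.1]{waldhausen}, it is parallel to a subsurface of this union.
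It must meet the face in $F'$: otherwise it would be a boundary parallel annulus, or $\delta$ would be empty.
The region of parallelism is thus a pinched product.
\end{proof}

\begin{lemma}\label{tight}
A tight pair meets only in essential circles, and bounds no pinched product at all.
If $S,R\subseteq E$ are tight, then so are $\widetilde S,\widetilde R$, and so are the frontiers of any cut of $S$ and any cut of $R$.
\end{lemma}

\begin{proof}
By the usual innermost disk argument, an inessential circle gives an empty pinched product with $Q$ a disk.
When all circles are essential, Lemma \ref{smaller} shows that a pinched product which is minimal under inclusion is empty.
This proves the first assertion.

An empty pinched product between $\widetilde S$ and $\widetilde R$ is the closure of a component of $\tE\setminus(\widetilde S\cup\widetilde R)$, and each of its faces lies in a single lift.
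It therefore projects to an empty pinched product in $E$.
So $\widetilde S,\widetilde R$ are tight, and by the first assertion no subsurfaces of them bound a pinched product.
\end{proof}

We will use the following result of Sakuma \cite[Proposition 4.8(2)]{sakuma}, in the version stated in \cite[\S 3]{ps}.

\begin{proposition}\label{sakuma}
Let $A$ and $B$ be reduced cuts such that each component of $\partial A$ and each component of $\partial B$ are either equal, or transverse with disjoint boundaries.
Suppose there is no empty product between $\partial A$ and $\partial B$.
If $A\leq B$, then $A\subseteq B$.
\qed
\end{proposition}

Suppose that $A$ and $B$ are reduced cuts with tight frontiers.
Every empty product between $\partial A$ and $\partial B$ is then a parallelism between two components.
By Lemma \ref{noparallel}, these products are pairwise disjoint.
Sliding $\partial B$ across all of them, so that parallel components become equal, gives an isotopic cut $B'$.
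By Lemma \ref{noparallel} again, there is no empty product between $\partial A$ and $\partial B'$, and Proposition \ref{sakuma} applies to this pair.
We call $B'$ the \emph{alignment} of $B$ with $A$.

\begin{corollary}\label{comparable}
$\sP$ is a poset.
If comparable reduced cuts have tight frontiers, then their frontiers are disjoint.
\end{corollary}

\begin{proof}
Any two reduced cuts can be isotoped to have tight frontiers; let $B'$ be the alignment of $B$ with $A$.
If $A\leq B$, then $A\subseteq B'$, so the frontiers have no transverse intersection circles.
If also $B\leq A$, then $A=B'$.
\end{proof}

\subsection{Joins and meets}

\begin{lemma}\label{bounds}
Let $A$ and $B$ be reduced cuts with tight frontiers, and let $C$ be a reduced cut.
If $A,B\leq C$, then $C$ is isotopic to a cut containing $A\cup B$.
If $C\leq A,B$, then $C$ is isotopic to a cut contained in $A\cap B$.
\end{lemma}

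\begin{proof}
We prove the first assertion; the second follows in the same way for complements.
Isotope $C$ so that its interior contains $A$, and so that $\partial C$ is transverse to $\partial B$ with disjoint boundary.
Subject to this, minimize the number of circles in $\partial C\cap\partial B$.

Suppose $W$ is an empty pinched product between $\partial C$ and $\partial B$.
The surface $\partial A$ misses $\partial C$, and meets $\partial B$ only in essential circles.
If it met $W$, then Lemma \ref{smaller} would give a pinched product between $\partial A$ and $\partial B$, contrary to Lemma \ref{tight}.
So we may push $\partial C$ across $W$ without touching $\partial A$, which contradicts minimality.

Thus $\partial C$ and $\partial B$ are tight.
The alignment $C'$ of $C$ with $B$ contains $B$ by Proposition \ref{sakuma}.
Now slide $\partial C$ across only those parallelisms which lie outside $C$.
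The resulting cut is isotopic to $C$ and contains $C\cup C'$, hence contains $A\cup B$.
\end{proof}

\begin{proposition}\label{lattice}
$\sP$ is a lattice, and $c$ satisfies \eqref{submodular}.
\end{proposition}

\begin{proof}
Represent two elements of $\sP$ by cuts $A$ and $B$ of tight reduced surfaces $S,R\subseteq E$, with height functions $u$ and $v$.
The functions $\min(u,v)$ and $\max(u,v)$ both increase by $1$ under $\tau$.
Across each piece of $\widetilde S\setminus\widetilde R$ or $\widetilde R\setminus\widetilde S$, exactly one of them jumps, and it jumps by $1$.
Near an intersection circle, the jump set of each function is either one of the two sheets or a union of two half-sheets meeting at a corner.
These functions are therefore height functions for two embedded spanning surfaces $T$ and $T'$ in $E$, with cuts $A\cup B$ and $A\cap B$ respectively.

The surfaces $T$ and $T'$ are assembled from the pieces of $S\setminus R$ and $R\setminus S$, each piece being used once.
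No piece is a disk, by Lemma \ref{tight}.
Hence every component of $T$ and $T'$ has $\chi\leq 0$, and
\begin{equation}\label{cutandpaste}
c(T)+c(T')=c(S)+c(R).
\end{equation}

Reduce $T$ in any manner, and let $J$ be the reduced cut obtained from $A\cup B$.
By Lemma \ref{compression}, we have $A,B\leq J$.
Any other upper bound $C$ may be assumed to contain $A\cup B$, by Lemmas \ref{tight} and \ref{bounds}.
Then $J\leq C$, by Lemma \ref{compression} again.
So $J$ is a least upper bound.
In the same way, reducing $T'$ gives a greatest lower bound.
Since reduction does not increase $c$, the inequality \eqref{submodular} follows from \eqref{cutandpaste}.
\end{proof}

\section{Proof of the main result}\label{secproof}

\subsection{Discarding closed components}

We will use the standard fact that finitely many incompressible surfaces which can be made disjoint in pairs can be made disjoint simultaneously \cite{fhs}, \cite[Proposition 4.9(1)]{sakuma}.
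In particular, every simplex of $\IS(L)$ is represented by disjoint surfaces.

For a reduced spanning surface $S$, let $S^\circ$ be the union of its components with non-empty boundary.
This is an incompressible Seifert surface, and $c(S^\circ)\leq c(S)$.

\begin{lemma}\label{seifertpart}
Let $A$ and $B$ be cuts of reduced surfaces $S$ and $R$.
If $A$ and $B$ are isotopic, then so are $S^\circ$ and $R^\circ$.
If $A\leq B\leq\tau A$, then $S$ and $R$ can be isotoped to be disjoint.
\end{lemma}

\begin{proof}
An isotopy from $A$ to $B$ projects to proper homotopies from the components of $S^\circ$ to those of $R^\circ$.
Corresponding components are thus isotopic \cite[Corollary 5.5]{waldhausen}.
After making $S^\circ$ and $R^\circ$ disjoint, corresponding components cobound products.
These products are disjoint, because no two components of a Seifert surface are parallel.
This proves the first assertion.

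For the second, make $S$ and $R$ tight.
Every $\tau^jA$ is comparable with $B$, so $\partial B$ misses $\widetilde S$ by Corollary \ref{comparable}.
\end{proof}

We have $x\leq\tau x$ for all $x\in\sP$.
Since frontiers are compact, any cut is contained in a translate of any other.
If $\tau x=x$ for some $x$, it follows that $\sP=\{x\}$.
By Lemma \ref{seifertpart}, there is then only one incompressible Seifert surface up to isotopy, and there is nothing to prove.
We assume from now on that this does not happen.
By Proposition \ref{lattice}, $\sP$ is then a periodic lattice with complexity $c$.

A diffeomorphism of $E$ preserving $\alpha$ has lifts to $\tE$, and they commute with $\tau$.
For $G\leq\Gamma$, let $\tG$ be the group of automorphisms of $\sP$ induced by all lifts of elements of $G$.
It satisfies the hypotheses of Proposition \ref{fixed}, and it acts on $K(\sP)$ through $G$.

By Lemma \ref{seifertpart}, the vertices of $\IS(L)$ form a subset of $\sP/\tau$, and $S\mapsto S^\circ$ defines a $\Gamma$-equivariant simplicial map
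\begin{equation}\label{discard}
q:K_\ell(\sP)\to\IS_\ell(L).
\end{equation}

\subsection{Recombining components}

Let $\sigma$ be a simplex of $\IS(L)$.
Represent it by disjoint surfaces, and keep one component from each parallelism class of their components.
Call the resulting surface $\Phi$.
Let $\sP(\sigma)\subseteq\sP$ consist of the classes of cuts of those Seifert surfaces which are unions of components of $\Phi$.
Up to isotopy, these are exactly the Seifert surfaces each of whose components is isotopic to a component of a vertex of $\sigma$.
Thus $\sP(\sigma)$ depends only on $\sigma$, increases with $\sigma$, and contains the cuts of the vertices of $\sigma$.

\begin{lemma}\label{recombine}
For cuts $A$ and $B$ of Seifert surfaces contained in $\Phi$, we have $A\leq B$ iff $A\subseteq B$.
With the order induced from $\sP$, the set $\sP(\sigma)$ is a periodic lattice with complexity $c$.
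\end{lemma}

\begin{proof}
Suppose two distinct components of $\widetilde\Phi$ cobound a product.
The components inside it are parallel to its ends, so some component of $E\setminus\Phi$ is a product.
Its two ends cannot be distinct components of $\Phi$.
They are therefore the two sides of a single component, which is then a fiber of $E$.
The cut of a fiber is isotopic to its translate, and we have excluded this.
The first assertion now follows from Proposition \ref{sakuma}.

The components of $\Phi$ are cooriented by the orientation of $L$.
If $u$ and $v$ are height functions of Seifert surfaces in $\Phi$, then each jumps by $0$ or $1$ on crossing a component of $\widetilde\Phi$ positively.
The same is true of $\min(u,v)$ and $\max(u,v)$, so these are again height functions of Seifert surfaces in $\Phi$.
They give the join and meet.
The total jump of the pair across each component is unchanged, so \eqref{submodular} holds with equality.
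\end{proof}

\begin{corollary}\label{full}
$\IS_\ell(E)$ is the full subcomplex of $K_\ell(\sP)$ spanned by the Seifert surfaces.
The restriction of $q$ to it is the inclusion $i:\IS_\ell(E)\to\IS_\ell(L)$.
\end{corollary}

\begin{proof}
By definition, two distinct vertices are adjacent in $\IS(E)$ iff they have representatives with cuts satisfying $A\subseteq B\subseteq\tau A$.
This implies adjacency in $K(\sP)$.
Conversely, two Seifert surfaces which are adjacent in $K(\sP)$ span an edge of $\IS(L)$ by Lemma \ref{seifertpart}.
Lemma \ref{recombine}, applied to this edge, turns $A\leq B\leq\tau A$ into $A\subseteq B\subseteq\tau A$.
So the two complexes have the same edges, and both are flag by Lemma \ref{flag}.
\end{proof}

\begin{proposition}\label{comparison}
For every $G\leq\Gamma$, the inclusion $i:\IS_\ell(E)^G\to\IS_\ell(L)^G$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
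Each of the two fixed sets is a cell complex, with one cell $\sigma^G$ for each $G$-invariant simplex $\sigma$ of the ambient complex.
Let $\sigma$ be a $G$-invariant simplex of $\IS_\ell(L)$.
The finitely many vertices in $\sP(\sigma)/\tau$ with $c\leq\ell$ span a simplex $\Delta(\sigma)$ of $\IS_\ell(L)$.
They also span the subcomplex $K_\ell(\sP(\sigma))$ of $\IS_\ell(E)$, by Corollary \ref{full}.
Both are $G$-invariant, and both increase with $\sigma$.
The fixed set $\Delta(\sigma)^G$ is convex and non-empty.
The fixed set $K_\ell(\sP(\sigma))^G$ is contractible by Lemma \ref{recombine} and Proposition \ref{fixed}, since the vertices of $\sigma$ contain a finite orbit.

By induction on cells, we may thus define a map $j:\IS_\ell(L)^G\to\IS_\ell(E)^G$ sending each $\sigma^G$ into $K_\ell(\sP(\sigma))^G$.
Both $ij$ and the identity send $\sigma^G$ into $\Delta(\sigma)^G$.
If $\sigma$ is a simplex of $\IS_\ell(E)$, then both $ji$ and the identity send $\sigma^G$ into $K_\ell(\sP(\sigma))^G$.
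These targets are contractible, so the required homotopies can also be constructed by induction on cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A fixed point gives an invariant simplex, and hence a finite orbit of vertices.
Conversely, suppose $G$ has a finite orbit of vertices.
By Proposition \ref{fixed}, the space $K_\ell(\sP)^G$ is contractible.
By Corollary \ref{full}, the inclusion of fixed sets factors through it as
\begin{equation}
\IS_\ell(E)^G\hookrightarrow K_\ell(\sP)^G\xrightarrow{q}\IS_\ell(L)^G.
\end{equation}
In particular, the target is non-empty.
The composition is a homotopy equivalence by Proposition \ref{comparison}, so both fixed sets are contractible.
The first assertion of the theorem is the case of the trivial group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isoperimetric}]
Represent the ends of an edge $\sigma$ of $\IS(L)$ inside the associated surface $\Phi$, which has at most $2b$ components.
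If $u$ and $v$ are their height functions, then $v-u$ descends to $E\setminus\Phi$ and changes by at most $1$ across each component.
We may thus normalize so that $0\leq v-u\leq 2b$.
The height functions $\min(u+k,v)$ for $0\leq k\leq 2b$ give an edge path in $\IS(E)$ joining the ends of $\sigma$, possibly with repetitions.
This path lies in a single simplex of $\IS(L)$.
So, at a cost of at most $m:=2bn$ triangles, a loop of length $n$ may be replaced by a loop of length at most $m$ in $\IS(E)\subseteq K(\sP)$.

Apply the proof of Proposition \ref{contractible} with $\ell=\infty$, taking $o$ to lift a vertex of the new loop.
The chosen lift $x$ of any vertex of this loop satisfies $\tau^ao\leq x\leq\tau^{a+m}o$ for some $a$.
Since $n(x)=0$, we have $a\geq-m$.
Hence the map $p_m$ of \eqref{projection} is constant on the loop.
The homotopy from $p_0$ to $p_m$ uses at most $2m^2$ triangles, and $q$ carries it into $\IS(L)$.
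The total is at most $2m^2+m\leq 10b^2n^2$.
\end{proof}

\end{document}
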